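# The modular Springer correspondence for classical groups, without symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juteau, Lecouvey and Sorlin proved that, in odd characteristic, the modular Springer correspondence of a classical group is the restriction of the ordinary one to $\ell$-regular bipartitions. Their proofs rely on the explicit description of the ordinary correspondence by symbols. We give a short proof that never needs to know which orbit belongs to which bipartition. Summands of permutation modules of the Weyl group give exact functors on perverse sheaves. Young's rule makes these functors triangular, and the theorem follows by induction.

## 1. The theorem

Let $p\neq\ell$ be odd primes. Let $G$ be $\mathrm{SO}_{2n+1}$, $\mathrm{Sp}_{2n}$ or $\mathrm{SO}_{2n}$ over $\overline{\mathbb F}_p$, with $n\ge2$ in the last case. As in [JLS], the isogeny type does not affect the correspondence. Write $\mathfrak g$ for the Lie algebra, $\mathcal N$ for the nilpotent cone, $W$ for the Weyl group and $\varepsilon$ for its sign character. Let $\mathbb K$ be a sufficiently large finite extension of $\mathbb Q_\ell$, with ring of integers $\mathbb O$, uniformizer $\varpi$ and residue field $\mathbb F$.

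A *pair* is a nilpotent orbit together with an irreducible equivariant local system. The component groups of centralizers are elementary abelian $2$-groups. So these local systems have rank one and monodromy $\pm1$, and they make sense over $\mathbb K$, $\mathbb O$ and $\mathbb F$ alike.

The Springer correspondences $\Psi_{\mathbb K}$ and $\Psi_{\mathbb F}$, defined by Fourier transform, are injections from $\operatorname{Irr}\mathbb KW$ and $\operatorname{Irr}\mathbb FW$ to the set of pairs. The ordinary correspondence defined by restriction to $\mathcal N$ is denoted $\Phi_{\mathbb K}$.

A *label* is a bipartition $\lambda=(\alpha,\beta)$ of $n$. In type $D$ it is unordered, and it carries a sign $\pm$ if $\alpha=\beta$. It is *$\ell$-regular* if $\alpha$ and $\beta$ are. Labels index the simple $\mathbb KW$-modules $S^\lambda$, and $\ell$-regular labels index the simple $\mathbb FW$-modules $D^\lambda$ (see §3). The transposed label $\lambda^*$ is given by $S^{\lambda^*}=\varepsilon\otimes S^\lambda$.

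**Theorem** (Juteau–Lecouvey–Sorlin [JLS, §6]). *For every $\ell$-regular label $\mu$,*
$$\Psi_{\mathbb F}(D^\mu)=\Psi_{\mathbb K}(S^\mu)=\Phi_{\mathbb K}(S^{\mu^*}).$$

**Previous work.** Juteau defined $\Psi_{\mathbb F}$ and computed it for $\mathrm{GL}_n$ and the exceptional groups [Ju]. Classical groups with $\ell=2$ are treated in [AHJR2]. To my knowledge, the only proofs of the theorem are the two in [JLS]. One compares the dominance order on bipartitions with the closure order on orbits. The simpler one compares it with the dimensions of Springer fibres. Both use:

- the explicit determination of the ordinary correspondence in types $B$, $C$, $D$, due to Shoji and expressed in symbols by Lusztig;
- the formula for the dimension of a Springer fibre in terms of its symbol, taken from Geck and Malle, followed by a computation with symbols;
- the Dipper–James Morita equivalence and, in type $D$, Geck's results on $a$-invariants.

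**What is new.** The proof below uses none of these three ingredients, and no result of [JLS]. It needs neither a parametrization of the nilpotent orbits of $G$ nor any comparison between them. Beyond the basic constructions of Springer theory, its only geometric input is the exactness of parabolic restriction, a general fact about reductive groups. Its representation-theoretic inputs are Clifford theory and textbook facts about symmetric groups. The geometric argument is identical in the three types.

Some ideas are borrowed. Achar and Mautner showed that inducing the constant sheaf from the nilpotent cone of a suitable Levi subgroup gives a projective perverse sheaf [AM, §5], and the first half of the proof of Lemma 2 is their argument. Deducing triangularity from a triangular family of projectives is a standard method for finite reductive groups; see [BDT]. The new point is that, for odd $\ell$, the sign changes in $W$ split the Achar–Mautner projectives into a triangular family indexed by *all* labels. This alone forces the correspondence.

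## 2. Standard facts

We work in equivariant derived categories with coefficients $\Bbbk\in\{\mathbb K,\mathbb O,\mathbb F\}$ and ignore Tate twists. For $X$ defined over $\mathbb O$, write $\mathbb KX=\mathbb K\otimes X$ and $\mathbb FX=\mathbb F\otimes^{L}X$. For a pair $x$, put
$$I_x=\mathrm{IC}(x,\mathbb F),\qquad V_x=\mathbb F\,\mathrm{IC}(x,\mathbb O).$$
The $I_x$ are the simple objects of $\mathrm{Perv}_G(\mathcal N,\mathbb F)$. Intermediate extension preserves injections and surjections, so $\mathrm{IC}(x,\mathbb O)$ is torsion-free and $V_x$ is perverse. Restricting to the orbit of $x$ shows that
$$I_x\text{ is a composition factor of }V_x.\tag{1}$$

A $\Bbbk W$-module $M$ defines a local system on the regular semisimple locus $\mathfrak g_{\rm rs}$. Let $\mathrm{IC}(M)$ be its intermediate extension to $\mathfrak g$.

**(A) Definition of $\Psi$** [Ju, §§3–4]. The Fourier–Deligne transform $\mathcal F$ on $\mathfrak g$ is a t-exact equivalence that commutes with change of scalars. For $\Bbbk=\mathbb K$ or $\mathbb F$, it takes $\mathrm{IC}(\Bbbk W)$ to the Springer sheaf $\mathrm{IC}(\Bbbk W)|_{\mathcal N}[-n]$. For a simple $\Bbbk W$-module $E$, the pair $\Psi_\Bbbk(E)$ is defined by
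$$\mathcal F\,\mathrm{IC}(E)=\mathrm{IC}(\Psi_\Bbbk(E),\Bbbk).$$
Since $E$ is a quotient of $\Bbbk W$, this sheaf is a quotient of the Springer sheaf.

We recall a consequence [Ju, §5], with its proof. If $d_{\lambda\mu}$ is the multiplicity of $D^\mu$ in a reduction of $S^\lambda$, then
$$[V_{\Psi_{\mathbb K}(S^\lambda)}:I_{\Psi_{\mathbb F}(D^\mu)}]=d_{\lambda\mu}.\tag{2}$$
Indeed, apply the exact functor $Y\mapsto(\mathcal F^{-1}Y)|_{\mathfrak g_{\rm rs}}$. It sends each simple object to a simple object or to zero, and $I_{\Psi_{\mathbb F}(D^\mu)}$ is the only one sent to $D^\mu$. It sends $V_{\Psi_{\mathbb K}(S^\lambda)}$ to the reduction of an integral form of $S^\lambda$.

**(B) Definition of $\Phi$.** For a simple $\mathbb KW$-module $E$, one has $\mathrm{IC}(E)|_{\mathcal N}[-n]=\mathrm{IC}(\Phi_{\mathbb K}(E),\mathbb K)$ [BM], and $\Psi_{\mathbb K}(E)=\Phi_{\mathbb K}(\varepsilon\otimes E)$ [Sh, 17.7]. This classical identity is the second equality of the theorem.

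Now let $Q$ be a parabolic subgroup with Levi quotient $L$. Let $\mathcal N_L\xleftarrow{\,q\,}\mathcal N_Q\xrightarrow{\,i\,}\mathcal N$ be the natural maps between the varieties of nilpotent elements.

**(C) Smallness.** The proper map $\pi:G\times^Q\operatorname{Lie}Q\to\mathfrak g$ is small, because its fibres are images of the fibres of Grothendieck's map. Its source is smooth, and over $\mathfrak g_{\rm rs}$ it is the covering with fibre $W/W_L$. Hence $\pi_*\Bbbk[\dim\mathfrak g]=\mathrm{IC}(\Bbbk[W/W_L])$ [Ju, §2.3].

**(D) Exactness.** Parabolic restriction $\mathrm{Res}=q_*i^!$ takes $\mathrm{Perv}_G(\mathcal N,\mathbb F)$ to $\mathrm{Perv}_L(\mathcal N_L,\mathbb F)$ [AHR, Prop. 4.7], [AM, Prop. 3.1].

These two references are written over $\mathbb C$, but the usual proof applies in our setting. If $e$ lies in an orbit $C\subset\mathcal N_L$ and $C'\subset\mathcal N$ is an orbit, then $2\dim(q^{-1}(e)\cap C')\le\dim C'-\dim C$, by [Lu, Prop. 1.2] and the Cayley transform. So $q_!i^*$ is right t-exact, and its dual $\mathrm{Res}$ is left t-exact. Braden's theorem, in its étale form [Ri, Thm. B], identifies $\mathrm{Res}$ with the functor $q_!i^*$ of the opposite parabolic. So $\mathrm{Res}$ is also right t-exact.

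## 3. A triangular family of modules

For a partition $\alpha$ of $a$, let $S^\alpha$ be the Specht module over $\mathbb K$. If $\alpha$ is $\ell$-regular, let $D^\alpha$ be the simple quotient of the Specht module over $\mathbb F$. Otherwise put $D^\alpha=0$. Let $N^\alpha$ be the $\mathbb O\mathfrak S_a$-module induced from the sign character of the Young subgroup $\mathfrak S_{\alpha^*}$, where $\alpha^*$ is the conjugate partition. By [Ja, 4.13, 6.7, 12.2]:

- $\mathbb KN^\alpha$ contains $S^\alpha$ once, and otherwise only $S^\gamma$ with $\gamma\lhd\alpha$;
- the reduction of $S^\alpha$ contains $D^\alpha$ once (if it is nonzero), and otherwise only $D^\gamma$ with $\gamma\rhd\alpha$.

Write $W=A\rtimes\mathfrak S_n$, where $A$ is the group of sign changes (even sign changes in type $D$). For $a+b=n$, let $\chi:A\to\{\pm1\}$ be the product of the last $b$ signs. For modules $U,U'$ of $\mathfrak S_a,\mathfrak S_b$, put
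$$U*U'=\operatorname{Ind}_{A\rtimes(\mathfrak S_a\times\mathfrak S_b)}^W\bigl(\chi\otimes(U\boxtimes U')\bigr).$$
In type $D$ with $a=b$, the involution swapping the two blocks fixes $\chi$. Letting it act on $U\boxtimes U$ by $\pm$ the flip, and inducing from $A\rtimes(\mathfrak S_a\wr\mathfrak S_2)$, gives a splitting $U*U=(U*U)^+\oplus(U*U)^-$.

For a label $\lambda=(\alpha,\beta)$, set
$$S^\lambda=S^\alpha*S^\beta,\qquad D^\lambda=D^\alpha*D^\beta,\qquad N^\lambda=N^\alpha*N^\beta,$$
taking the corresponding half if $\lambda$ has a sign. Since $|A|$ is invertible in $\mathbb O$, Clifford theory shows that the $S^\lambda$ and the nonzero $D^\lambda$ are the simple modules. This is the usual labelling, used in [JLS].

(With it, $(\alpha,\beta)^*=(\beta^*,\alpha^*)$. The sign of a signed label is multiplied by $(-1)^{n/2}$, the value of $\varepsilon$ on the swap. This factor is omitted in [JLS].)

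Put $\|\lambda\|=\sum\alpha_i^2+\sum\beta_i^2$. Write $\lambda\le\mu$ if $\lambda=\mu$ or $\|\lambda\|<\|\mu\|$. This is a partial order on labels.

**Lemma 1.**

(a) *$S^\mu$ occurs in $\mathbb KN^\mu$. If $S^\lambda$ occurs in it, then $\lambda\le\mu$.*

(b) *For $\ell$-regular $\mu$ we have $d_{\mu\mu}=1$. If $d_{\lambda\mu}\ne0$, then $\lambda\le\mu$.*

(c) *$\varepsilon\otimes N^\mu$ is a direct summand of $\mathbb O[W/H]$ for a Young subgroup $H\subset\mathfrak S_n$.*

*Proof.* Over a field, $*$ is exact in each variable. The sum of the squares of the parts of a partition increases strictly with dominance. So (a) and (b) follow from the two facts above, provided the signs match for signed labels.

To check the signs, note that $U\mapsto(U*U)^\pm$ preserves surjections. Thus $(S^\alpha*S^\alpha)^\pm$ occurs in $\mathbb K(N^\alpha*N^\alpha)^\pm$. It occurs only once in $\mathbb K(N^\alpha*N^\alpha)$, so it does not occur in the other half. The same argument applies to $(D^\alpha*D^\alpha)^\pm$ in the reduction of $S^\alpha*S^\alpha$.

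For (c), let $\mu=(\alpha,\beta)$ and $H=\mathfrak S_{\alpha^*}\times\mathfrak S_{\beta^*}$. Then $\varepsilon\otimes(N^\alpha*N^\beta)$ is induced from a linear character of $A\rtimes H$ that is trivial on $H$. This character is a direct summand of $\mathbb O[(A\rtimes H)/H]$, because the index $|A|$ is invertible. Now induce to $W$. ∎

## 4. From modules to additive functions

**Lemma 2.** *Let $N$ be an $\mathbb OW$-module such that $\varepsilon\otimes N$ is a direct summand of $\mathbb O[W/H]$, for a Young subgroup $H\subset\mathfrak S_n$. Put $P=\mathrm{IC}(\varepsilon\otimes N)|_{\mathcal N}[-n]$. Then the function*
$$h_N(Y)=\dim\operatorname{Hom}(\mathbb FP,Y)$$
*is additive on short exact sequences in $\mathrm{Perv}_G(\mathcal N,\mathbb F)$, and*
$$h_N(V_x)=\begin{cases}[\mathbb KN:S^\lambda]&\text{if }x=\Psi_{\mathbb K}(S^\lambda),\\ 0&\text{if }x\notin\operatorname{im}\Psi_{\mathbb K}.\end{cases}$$

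*Proof.* Additivity follows from the claim that, for perverse $Y$,
$$\operatorname{Hom}(\mathbb FP,Y[j])=0\qquad\text{for }j=\pm1.\tag{3}$$
It suffices to prove (3) when $\varepsilon\otimes N=\mathbb O[W/H]$. Choose $Q$ with $W_L=H$. Then $L$ is a product of general linear groups. Put $d=\dim\mathcal N_L=\dim\mathcal N-2\dim G/Q$.

By (C) and proper base change, $\mathbb FP$ is the direct image of the constant sheaf $\mathbb F[\dim\mathcal N]$ on $G\times^Q\mathcal N_Q$. Adjunction gives
$$\operatorname{Hom}_G(\mathbb FP,Y[j])=\operatorname{Hom}_Q(\mathbb F_{\mathcal N_Q}[d],i^!Y[j])=\operatorname{Hom}_L(\mathbb F_{\mathcal N_L}[d],\mathrm{Res}\,Y[j]),$$
and $\mathrm{Res}\,Y$ is perverse by (D).

Let $C=L\cdot e$ be the regular nilpotent orbit of $L$. Its complement $Z$ in $\mathcal N_L$ has codimension at least $2$, so $\mathbb F_Z[d]$ lies in perverse degrees $\le-2$. For $j\le1$ there is therefore no nonzero map $\mathbb F_Z[d]\to\mathrm{Res}\,Y[j]$. Hence restriction to $C$ is injective on the last Hom group above.

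The centralizer $L_e$ is connected, so $(\mathrm{Res}\,Y)|_C$ is a sum of copies of $\mathbb F_C[d]$. Our Hom group thus embeds in a sum of copies of $H^j_{L_e}(\mathrm{pt},\mathbb F)$. This vanishes for $j=-1$, and also for $j=1$ because $L_e$ is connected. This proves (3).

Return to general $N$. Put $X=\mathrm{IC}(x,\mathbb O)$ and $M^j=\operatorname{Hom}(P,X[j])$, a finitely generated $\mathbb O$-module. The triangle $X\xrightarrow{\varpi}X\to V_x$ gives exact sequences
$$0\to M^j/\varpi M^j\to\operatorname{Hom}(\mathbb FP,V_x[j])\to\ker(\varpi\mid M^{j+1})\to0.$$
By (3), the case $j=1$ gives $M^1=0$, and the case $j=-1$ shows that $M^0$ is free. The case $j=0$ then gives
$$h_N(V_x)=\operatorname{rank}M^0=\dim\operatorname{Hom}(\mathbb KP,\mathrm{IC}(x,\mathbb K)).$$
By (B), $\mathbb KP$ is the direct sum of the sheaves $\mathrm{IC}(\Psi_{\mathbb K}(S^\lambda),\mathbb K)$ with multiplicities $[\mathbb KN:S^\lambda]$. The formula follows. ∎

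## 5. Proof of the theorem

Put $x_\lambda=\Psi_{\mathbb K}(S^\lambda)$, $I_\lambda=I_{x_\lambda}$ and $V_\lambda=V_{x_\lambda}$. By Lemma 1(c) and Lemma 2, we have additive, nonnegative functions $h_\mu=h_{N^\mu}$. By Lemma 1(a), they satisfy $h_\mu(V_\mu)>0$ and the following property.

> $(\star)$ If $h_\mu$ is positive on some composition factor of $V_x$, then $x=x_\lambda$ for some $\lambda\le\mu$.

**Step 1: $h_\mu(I_\mu)>0$ for every label $\mu$.** We use induction on $\mu$. Since $h_\mu(V_\mu)>0$, some composition factor $I_x$ of $V_\mu$ has $h_\mu(I_x)>0$. By (1) and $(\star)$, we have $x=x_\lambda$ with $\lambda\le\mu$.

Suppose $\lambda<\mu$. By induction, $h_\lambda$ is positive on the composition factor $I_\lambda$ of $V_\mu$. Then $(\star)$ gives $\mu\le\lambda$, a contradiction. So $\lambda=\mu$.

Now fix an $\ell$-regular label $\mu$, and let $x=\Psi_{\mathbb F}(D^\mu)$.

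**Step 2: $x=x_\lambda$ for some label $\lambda$.** Apply Lemma 2 with $N=\mathbb OW$ and $H=1$. By (C), $\mathbb FP$ is the Springer sheaf, and by (A), $I_x$ is a quotient of it. So $h_N(V_x)\ge h_N(I_x)>0$, and therefore $x\in\operatorname{im}\Psi_{\mathbb K}$.

**Step 3: $\lambda=\mu$.** By (2) and (1), $d_{\lambda\mu}=[V_\lambda:I_\lambda]\neq0$. So $\lambda\le\mu$ by Lemma 1(b).

By (2) again, $[V_\mu:I_\lambda]=d_{\mu\mu}=1$. Since $h_\lambda(I_\lambda)>0$ by Step 1, $(\star)$ gives $\mu\le\lambda$.

Hence $\Psi_{\mathbb F}(D^\mu)=x_\mu=\Psi_{\mathbb K}(S^\mu)$, which equals $\Phi_{\mathbb K}(S^{\mu^*})$ by (B). ∎
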